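\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exact self-pinning threshold and binding of fermionic impurities\\ in two-dimensional quantum droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when $N$ spin-polarized fermions pin themselves inside a large two-dimensional bosonic droplet. This transition was previously located only numerically and for a few values of $N$. Using the full extended Gross-Pitaevskii functional, we prove that for every $N$ it occurs at $4g_{BF}^2/g_{BB}=K_N$, where $K_N$ is the optimal Lieb-Thirring constant for $N$ orbitals. The critical attraction therefore lies between $1.166\sqrt{g_{BB}}$ and $1.210\sqrt{g_{BB}}$ for all $N$. Below it, the fermions spread over the droplet and minimize a cubic nonlinear Schr\"odinger energy on a disc. Above it, they localize continuously, with a pinning energy quadratic in the distance from threshold. We also prove that the mediated attraction overcomes Pauli repulsion and binds any number of fermions beyond an explicit $N$-independent coupling, and that close to threshold many fermions must break rotational symmetry. Our basic energy estimate also limits, at all times, how many fermions can leave the droplet after a quench.
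\end{abstract}

\maketitle

\section{Introduction}

Quantum fluctuations can turn an ultracold Bose mixture into a self-bound liquid~\cite{Petrov15,Cabrera,Semeghini}. In two dimensions this liquid is described by an extended Gross-Pitaevskii equation (eGPE) with a logarithmic nonlinearity~\cite{Petrov16}. Its large droplets consist of a flat bulk surrounded by a thin edge.

An impurity deforms such a medium and may become trapped in its own deformation. For one impurity in a Bose gas this was studied in Refs.~\cite{Cucchietti,Kalas,Bruderer}. In a planar gas a weakly perturbed bath generates a cubic attraction, so that a minority condensate forms a Townes soliton at a definite coupling~\cite{Townes,Crossover}. Clusters of bosonic or distinguishable impurities were treated in Refs.~\cite{Santamore,Casteels}, and impurities in droplets in Refs.~\cite{Wenzel,Bighin,Diplaris}. For several identical fermions the mediated attraction competes with the exclusion principle. In one dimension this competition leads to a self-pinning transition~\cite{Keller}.

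Pelayo, Fogarty, Busch and Mistakidis~\cite{Pelayo} simulated a few fermions in a two-dimensional droplet. For $g_{BB}=0.3112$ and $N_B=5000$ they found a change from delocalized to localized fermions near $g_{BF}\approx-0.7$. They inferred an induced attraction from the shrinking distance between the fermions, and observed that three fermions form a ring rather than separate peaks. These results leave open whether the change is a sharp transition and how its location depends on the parameters. Nor do they decide whether the fermions are bound to each other or merely held in a common droplet.

Here we address these questions by proofs within the same model, without linearizing the droplet's response. The transition becomes sharp for large droplets, and we identify its location for every fermion number (Theorem~\ref{th:main}). We show that it is continuous and find its exponents (Theorem~\ref{th:growth}). We prove that any number of fermions bind beyond a coupling independent of that number (Theorem~\ref{th:bind}). We also find a window in which rings are excluded for large fermion numbers (Theorem~\ref{th:ring}).

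The cubic mechanism, and with it the one-particle value of the threshold, is familiar from Refs.~\cite{Townes,Crossover}. Finite-rank Lieb-Thirring constants were analyzed by Frank, Gontier and Lewin~\cite{FGL}, and are known to govern the collapse of trapped attractive Fermi systems~\cite{CGZ,GuoLi}. Our binding proof adapts the comparison of exponentially small terms used by Gontier, Lewin and Nazar~\cite{GLN} for a local nonlinearity. The main new tool is a splitting of the energy of a finite droplet. It resolves fermionic energies of order $R^{-2}$ against a surface energy of order $R$, where $R$ is the droplet radius.

Section~\ref{sec:model} sets up the model and its basic inequalities. Section~\ref{sec:gs} treats the ground state phases and the mediated attraction. Section~\ref{sec:quench} draws consequences for quenches, and Section~\ref{sec:out} summarizes what remains open.

\section{Fermions attracted to a planar droplet}\label{sec:model}

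\subsection{Setting and energy functional}

As in Ref.~\cite{Pelayo}, two bosonic components share one wave function $\psi$, with $n_B=|\psi|^2$ and $\int n_B=N_B$. The $N$ fermions have the same mass as the bosons and occupy orthonormal orbitals $\phi_j$ with total density $n_F$. With $\hbar=m=1$ and $g\equiv g_{BB}$ the energy is
\begin{equation}
E=\int\Big[|\nabla\psi|^2+g\,n_B^2\ln\frac{n_B}{e\,n_0}+2g_{BF}\,n_Bn_F+\frac12\sum_j|\nabla\phi_j|^2\Big],
\end{equation}
where $n_0$ is the equilibrium density and $g_{BF}<0$.

We measure lengths in units of $(gn_0)^{-1/2}$ and put $u=|\psi|/\sqrt{n_0}$. From now on $\Phi=(\phi_1,\dots,\phi_N)$ denotes the orbitals normalized in these units. We write
\begin{equation}
\rho=\sum_j|\phi_j|^2,\qquad T=\sum_j\int|\nabla\phi_j|^2,\qquad X=\int\rho^2,
\end{equation}
\begin{equation}
b=2|g_{BF}|,\qquad \alpha=\frac{b^2}{g}=\frac{4g_{BF}^2}{g_{BB}},\qquad M=gN_B=\int u^2=\pi R^2 .
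\end{equation}
Then $E\ge n_0(\cE-M)$, with equality for $\psi\ge0$, where
\begin{equation}
\cE=B[u]+\frac g2T-b\int u^2\rho,\qquad B[u]=\int\big[|\nabla u|^2+w(u^2)\big],\qquad w(z)=z^2\ln z-z^2+z .
\end{equation}
The function $w$ is nonnegative and vanishes only at $0$ and $1$. Moreover $w'(1)=0$ and $w''(z)=1+2\ln z$.

The system is held in a hard-walled square box of any side $L\ge3R$, and all functions are extended by zero. The parameters of Ref.~\cite{Pelayo} give $R\approx22$ and $L\approx6R$. We denote the minimum of $\cE$ by $E_N$, so that $E_0$ refers to the bare droplet. The minimum is attained by the direct method, since the pointwise bound (\ref{eq:young}) below, applied to $t=(u^2-1)_+$, makes $\cE$ coercive. Unless stated otherwise, constants $c,C>0$ may depend on $g,b,N$ but not on $R$.

Our order parameter is $X$. A region of area $A$ contains at most $\sqrt{AX}$ fermions on average. Conversely, the local Gagliardo-Nirenberg inequality gives $X\le C(T+N)\sup_Q\int_Q\rho$, where $Q$ runs over unit squares. At bounded $T$, a nonzero limit of $X$ thus means that a finite fermion weight stays in a region of fixed size.

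\subsection{Kinetic energy of the fermions}

Let $K_N$ be the largest constant such that
\begin{equation}\label{eq:LT}
T\ge K_NX
\end{equation}
for all orthonormal families of at most $N$ functions in $H^1(\mathbb R^2)$. We use three known facts.

First, $K_1=\frac12\int Q_0^2\approx5.850$, where $Q_0$ is the Townes profile, the positive radial solution of $-\Delta Q_0+Q_0=Q_0^3$~\cite{Weinstein}.

Second, Read and Schulz~\cite{RS} proved $\Tr(-\Delta-V)_-\le(2/\sqrt3)(8\pi)^{-1}\int V_+^2$ in the plane. By duality this gives
\begin{equation}\label{eq:range}
\sqrt3\,\pi\le K_N\le K_1\qquad\text{for all }N.
\end{equation}

Third, equality in (\ref{eq:LT}) is attained by a family $\Phi^*$ of at most $N$ orbitals, which are eigenfunctions of $-\Delta-c\rho^*$ with negative eigenvalues~\cite[Theorem~6]{FGL}. By elliptic regularity $\rho^*$ is bounded and belongs to $H^1$. We write $\Phi_\lambda=\lambda\Phi^*(\lambda\,\cdot)$ for its dilations and $\rho_\lambda$ for their densities.

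\subsection{Energy of a deformation}

Consider a bulk of density $s\ge1$ whose amplitude is raised from $\sqrt s$ to $\sqrt s+v$, with $0\le v\in H^1(\mathbb R^2)$. The excess density is $t=2\sqrt s\,v+v^2$. Define
\begin{equation}
\cP_s[v,\Phi]=\int\big[|\nabla v|^2+D_s(t)-b\,t\rho\big]+\frac g2T,\qquad D_s(t)=w(s+t)-w(s)-w'(s)t .
\end{equation}
We abbreviate $\cP=\cP_1$ and call $e_N=\inf\cP$ the pinning energy of $N$ fermions, with $e_0=0$. Taking $v=0$ and spreading the orbitals gives $e_N\le0$. Placing compactly supported trial states far apart gives
\begin{equation}\label{eq:sub}
e_{k+l}\le e_k+e_l .
\end{equation}

\begin{lemma}\label{lem:lower}
Put $\Lambda=\alpha/(2K_N)$, $\delta=1-K_N/\alpha$ and $Y=b^2X$. There is a universal $c_0>0$ such that for all $s\ge1$
\begin{align}
\cP_s&\ge\int|\nabla v|^2+\frac12\int(t-b\rho)^2+\frac g2(T-\alpha X),\label{eq:I1}\\
\cP_s&\ge\frac{gT}{2(\Lambda+1)}-bNe^{\Lambda+2},\label{eq:I2}\\
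\cP_s&\ge-\frac\delta2Y+\frac{c_0Y^2}{bN+Y}.\label{eq:I3}
\end{align}
\end{lemma}

\begin{proof}
Since $w''$ increases and $w''(1)=1$, we have $D_s(t)\ge w(1+t)\ge t^2/2$. Completing the square gives (\ref{eq:I1}).

For $t\ge e^{\Lambda+2}$ we have $w(1+t)\ge(\Lambda+1)t^2$. Hence, for all $t,y\ge0$,
\begin{equation}\label{eq:young}
ty-w(1+t)\le\frac{y^2}{4(\Lambda+1)}+e^{\Lambda+2}y .
\end{equation}
Setting $y=b\rho$ and using (\ref{eq:LT}) gives (\ref{eq:I2}).

Finally, let $k(y)=y^2/2-\sup_{t\ge0}[ty-w(1+t)]$. This function is continuous and positive for $y>0$. It behaves as $y^3/3$ at zero and as $y^2/2$ at infinity, so $k(y)\ge c_0y^3/(1+y)$. With $y=b\rho$ and (\ref{eq:LT}) we get $\cP_s\ge-\delta Y/2+\int k(y)$. The Cauchy-Schwarz inequality $Y^2\le(bN+Y)\int y^3/(1+y)$ then gives (\ref{eq:I3}).
\end{proof}

By (\ref{eq:I2}) and (\ref{eq:I1}), an upper bound on $\cP_s$ bounds $T$, $X$, $\|t\|_2$ and $\|v\|_{H^1}$, uniformly in $s$. In the other direction, the expansion $w(1+t)=t^2/2+O(t^3)$ yields
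\begin{equation}\label{eq:trial}
\cP[b\rho_\lambda/2,\Phi_\lambda]=-\frac{\delta b^2}{2}\lambda^2\int(\rho^*)^2+O(\lambda^4),\qquad\lambda\le1 .
\end{equation}
Equations (\ref{eq:sub}), (\ref{eq:I1}) and (\ref{eq:trial}) show that $e_N=0$ for $\alpha\le K_N$ and $e_N<0$ for $\alpha>K_N$.

\section{Ground state phases}\label{sec:gs}

\subsection{Location of the transition and density profiles}

Let $\mathbb D$ be the unit disc, and for $\alpha<K_N$ define
\begin{equation}\label{eq:J}
J_N(\alpha)=\inf\big\{T-\alpha X:\ \phi_1,\dots,\phi_N\in H^1_0(\mathbb D)\text{ orthonormal}\big\}.
\end{equation}

\begin{theorem}\label{th:main}
Fix $g,b,N$, and let $(u,\Phi)$ be any ground states. As $R\to\infty$ we have $E_N-E_0+bN\to e_N$, and the following holds.

(a) If $\alpha<K_N$, then $X=O(R^{-2})$. After translations and along a subsequence, $u(R\,\cdot)^2\to1_{\mathbb D}$ in $L^1$, and $R\,\Phi(R\,\cdot)$ converges in $H^1$ to a minimizer of (\ref{eq:J}).

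(b) If $\alpha=K_N$, then $X\to0$.

(c) If $\alpha>K_N$, then $\liminf X\ge 2|e_N|/[g(\alpha-K_N)]>0$.
\end{theorem}

In the original variables the critical coupling is
\begin{equation}\label{eq:gc}
g_{BF}^{\,c}=-\tfrac12\sqrt{K_N\,g_{BB}},\qquad 1.166\le\frac{|g_{BF}^{\,c}|}{\sqrt{g_{BB}}}\le1.210\quad\text{for all }N .
\end{equation}
For $g_{BB}=0.3112$ this gives $0.650\le|g_{BF}^{\,c}|\le0.675$, close to the value of about $0.7$ seen at finite size in Ref.~\cite{Pelayo}. It also explains why that value hardly depended on the number of fermions.

Part (a) shows that the back-action matters even in the delocalized phase. The term $-\alpha X$ is of the same order as the level spacing, however large the droplet. Treating the bare droplet as a static well omits this term.

Part (a) also determines the shell patterns. Let $\Phi_\alpha$ minimize (\ref{eq:J}), and let $\Phi_0$ be any filling of the $N$ lowest Dirichlet levels. Comparing their energies gives $X[\Phi_\alpha]\ge X[\Phi_0]$, and $T[\Phi_\alpha]\to T[\Phi_0]$ as $\alpha\to0$. Every limit of $\Phi_\alpha$ is therefore a filling that maximizes $X$.

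The lowest levels of the disc have angular momenta $0,\pm1,\pm2,0$. For $N=1,3,5,6$ the limiting density is thus radial. For $N=2$ and $4$ the last orbital is $f(r)(c_+e^{im\vartheta}+c_-e^{-im\vartheta})$, with $m=1$ and $2$ respectively. Then $X=\mathrm{const}+2|c_+c_-|^2\int f^4$, which is largest for $|c_+|=|c_-|$. These densities have two and four lobes.

\subsection{Separating the energy contributions}

The proof of Theorem~\ref{th:main} rests on cutting the droplet at a self-consistent height. Assume $M>bN$. For $\mu>0$ and $s>1$ define
\begin{equation}
G(\mu)=\inf\Big\{\int|\nabla U|^2:\ 0\ne U\in H^1(\mathbb R^2),\ \int w(U^2)=\mu\int U^2\Big\},
\end{equation}
\begin{equation}
F(s)=G(w'(s))+Mw'(s)-bNs,\qquad F=\inf_{s>1}F(s).
\end{equation}
Since $w'(s)\ge s-1$, we have
\begin{equation}\label{eq:Fs}
F(s)\ge(s-1)(M-bN)-bN .
\end{equation}

\begin{lemma}\label{lem:split}
For every state $(u,\Phi)$ with $\int u^2=M$ there is $s>1$ such that, with $v=(u-\sqrt s)_+$,
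\begin{equation}\label{eq:split}
\cE\ge F(s)+\cP_s[v,\Phi]+b\int(1-u^2)_+\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $U=\min(u,\sqrt s)$. The integral $\int[w(U^2)-w'(s)U^2]$ is continuous in $s$. It is positive at $s=1$, because a nonzero $H^1$ function cannot take only the values $0$ and $1$. It is negative for large $s$, because the convex function $w(z)/z$ is then smaller than $w'(s)$ at both ends of $[0,s]$. Choose $s$ so that it vanishes, and put $\mu=w'(s)$.

With $t=(u^2-s)_+$ we have, almost everywhere,
\[
|\nabla u|^2=|\nabla U|^2+|\nabla v|^2,\qquad w(u^2)=w(U^2)+\mu t+D_s(t),\qquad u^2=U^2+t=s+t-(s-u^2)_+ .
\]
Therefore
\[
\cE=\int|\nabla U|^2+\mu M-bNs+\cP_s[v,\Phi]+b\int(s-u^2)_+\rho .
\]
The first term is at least $G(\mu)$, which proves the claim.
\end{proof}

Next we describe the droplet's shape by the standard argument of Modica~\cite{Modica}. Let $\sigma=2\int_0^1\sqrt{w(\tau^2)}\,d\tau$ be the line tension.

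\begin{lemma}\label{lem:flat}
Suppose that $u\ge0$, $\int u^2=M+o(M)$ and $B[u]\le2\pi\sigma R+o(R)$. Then

(i) $\|u^2-1_{\{u>\tau\}}\|_1=o(M)$, locally uniformly in $\tau\in(0,1)$;

(ii) $2\int|\nabla u|\sqrt{w(u^2)}\ge2\pi\sigma R-o(R)$;

(iii) after translations, $u(R\,\cdot)^2\to1_{\mathbb D}$ in $L^1$.
\end{lemma}

\begin{proof}
For $z\le\tau^2$ we have $z\le Cw(z)$. For $z>\tau^2$ and any $\eta>0$ we have $|z-1|\le\eta+C_\eta w(z)$. The set $\{u>\tau\}$ has area $O(M)$, so (i) follows, and this area is in fact $M+o(M)$.

The coarea formula gives
\[
B[u]\ge2\int|\nabla u|\sqrt{w(u^2)}\ge2\int_0^1\sqrt{w(\tau^2)}\,\mathrm{Per}\{u>\tau\}\,d\tau .
\]
The isoperimetric inequality and Fatou's lemma yield (ii). The upper bound on $B[u]$ then forces $\mathrm{Per}\{u>\tau\}\le2\pi R+o(R)$ for some $\tau\in[1/3,2/3]$. By the quantitative isoperimetric inequality~\cite{FMP}, this set differs from a disc of radius $R$ by an area $o(M)$. With (i) this gives (iii).
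\end{proof}

Let $q$ solve $q'=-\sqrt{w(q^2)}$ with $q(0)=1/2$. For a suitable $r=R+O(1)$, the function $u=q(|x|-r)$ has mass $M$ and $B[u]=2\pi\sigma R+O(1)$. Choosing $s$ with $Mw'(s)=\int w(u^2)$ shows that
\begin{equation}\label{eq:Fup}
F\le2\pi\sigma R+O(1).
\end{equation}
By (\ref{eq:Fs}), any $s$ with $F(s)\le F+O(1)$ satisfies $s=1+O(1/R)$.

The following upper bound matches Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:upper}
Fix $\varepsilon>0$. Let $v\ge0$ and $\Phi$ be smooth and supported in $|x|\le(1-\varepsilon)R$. Suppose that $\sup v$, $\int v$ and $\int|\Delta v|$ are bounded uniformly in $R$. Then, for some $s=1+O(1/R)$,
\[
E_N\le F+\cP_s[v,\Phi]+O(R^{-3}).
\]
\end{lemma}

\begin{proof}
Choose $s$ with $F(s)\le F+R^{-3}$. Put $\mu=w'(s)=O(1/R)$ and $W(z)=w(z)-\mu z$. Then $W(0)=0$, $W'(0)>0$, $W(1)<0$, and $W$ grows at most polynomially. Under these conditions, the theorem of Berestycki, Gallou\"et and Kavian~\cite{BGK} (see also Ref.~\cite{CS}) states that $G(\mu)$ has a positive, radial, nonincreasing minimizer $U$, and that
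\begin{equation}\label{eq:U}
\Delta U=\theta\,W'(U^2)U\qquad\text{for some }\theta>0 .
\end{equation}
Since $W'>0$ above $s$, the maximum principle gives $U\le\sqrt s$. Dilations of $U$ are also minimizers, and we consider those with $\int U^2=M+O(1)$.

We first show that $U$ is flat. By (\ref{eq:Fup}), $B[U]=G(\mu)+\mu\int U^2\le2\pi\sigma R+O(1)$, so Lemma~\ref{lem:flat} applies. Part (ii), the Cauchy-Schwarz inequality and $\int w(U^2)=O(R)$ give $G(\mu)\ge cR$. Multiplying (\ref{eq:U}) by $U$ and integrating gives $G(\mu)\le C\theta M$. Hence $\theta\ge c/R$.

By part (i) and monotonicity, for large $R$ we have $U^2\ge0.8$ on $|x|\le(1-\varepsilon/2)R$, and $W'(U^2)\ge1/2$ on $|x|\ge1.1R$. In the first region $w''(U^2)>1/2$, so $h=\sqrt s-U$ obeys $\Delta h\ge c\theta h$. In the second, $\Delta U\ge\theta U/2$. Comparison with modified Bessel functions gives
\begin{equation}\label{eq:exp}
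\sup_{|x|\le(1-\varepsilon)R}h+\int_{|x|\ge1.2R}U^2\le Ce^{-c\sqrt R}.
\end{equation}

Now take $u=\xi U+v$. Here $0\le\xi\le1$ is a smooth cutoff on the scale $R$, equal to $1$ for $|x|\le1.2R$ and to $0$ for $|x|\ge1.4R$. The difference $\int u^2-\int U^2$ is bounded, so by continuity some dilation gives $\int u^2=M$. For this state
\[
\cE=\mu M+\int\big[|\nabla u|^2+W(u^2)-bu^2\rho\big]+\frac g2T,
\qquad
\int|\nabla u|^2\le G(\mu)+\int|\nabla v|^2+2\int h\,\Delta v-\int U^2\xi\Delta\xi .
\]
Recall that $\int W(U^2)=0$, and note that the cutoff only lowers $W$. On the supports of $v$ and $\rho$ we have $u^2=s+t+O(h)$ and $W(u^2)-W(U^2)=D_s(t)+O(h)$. By (\ref{eq:exp}),
\[
\cE\le F(s)+\cP_s[v,\Phi]+O(R^2e^{-c\sqrt R}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Smooth compactly supported pairs $(v,\Phi)$ are dense, so Lemma~\ref{lem:upper} gives $\limsup(E_N-F)\le e_N$.

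Apply Lemma~\ref{lem:split} to a ground state. By (\ref{eq:I2}), $F(s)\le F+O(1)$, whence $s=1+O(1/R)$. Also $\cP_s\le E_N-F\le o(1)$, so $T$, $X$, $\|t\|_2$ and $\|v\|_{H^1}$ are bounded. With $t_1=2v+v^2$ we have $t_1\le t\le\sqrt s\,t_1$, and therefore $\cP_s\ge\cP-O(1/R)$. It follows that
\begin{equation}\label{eq:minseq}
E_N-F\to e_N,\qquad\cP[v,\Phi]\to e_N .
\end{equation}
The same lemmas without fermions give $E_0=\inf_s[F(s)+bNs]+O(R^{-3})$. Only $s=1+O(1/R)$ contributes to either infimum, so
\begin{equation}\label{eq:FE0}
F=E_0-bN+O(1/R).
\end{equation}
This proves the energy statement. Part (b) follows from (\ref{eq:minseq}) and (\ref{eq:I3}) with $\delta=0$. Part (c) follows from $\cP\ge-\frac g2(\alpha-K_N)X$.

For (a), take a smooth orthonormal family compactly supported in $\mathbb D$ and dilate it to the scale $R$. Apply Lemma~\ref{lem:upper} with $v=b\rho/2$. Then $t=b\rho\,[1+O(1/R)]$ and $\int|\nabla v|^2=O(R^{-4})$. Optimizing over the family gives $E_N\le F+g[J_N+o(1)]/(2R^2)$. By (\ref{eq:split}) and (\ref{eq:I1}), every ground state therefore obeys
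\begin{equation}\label{eq:key}
\frac g2(T-\alpha X)+\frac12\int(t-b\rho)^2+b\int(1-u^2)_+\rho\le\frac{g\,[J_N+o(1)]}{2R^2}.
\end{equation}
Since $T-\alpha X\ge(1-\alpha/K_N)T$, both $T$ and $X$ are $O(R^{-2})$.

Next, $\int u^2\rho\le sN+\|t\|_2\sqrt X$ gives $B[u]\le F+O(1)$, so Lemma~\ref{lem:flat}(iii) applies. Let $\tilde u=u(R\,\cdot)$ and $\tilde\Phi=R\Phi(R\,\cdot)$, taken after the corresponding translation. The family $\tilde\Phi$ is bounded in $H^1$, and
\[
\int_{\mathbb R^2\setminus\mathbb D}\tilde\rho\le2\int(1-\tilde u^2)_+\tilde\rho+\big|\{\tilde u^2>1/2\}\setminus\mathbb D\big|^{1/2}\|\tilde\rho\|_2\to0 .
\]
By Rellich's theorem and interpolation, a subsequence converges in $L^2$ and $L^4$. The limit is orthonormal and vanishes outside $\mathbb D$, so it lies in $H_0^1(\mathbb D)$. Lower semicontinuity and (\ref{eq:key}) show that it minimizes (\ref{eq:J}) and that the kinetic energies converge. The convergence therefore holds in $H^1$.
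\end{proof}

Equation (\ref{eq:key}) now also gives $\|t-b\rho\|_2=o(\|\rho\|_2)$. In the delocalized phase, the boson density in excess of the plateau is thus $2|g_{BF}|n_F/g_{BB}$ to leading order.

\subsection{Growth of the localization}

Let $X_\infty$ denote any limit point of the ground state values of $X$ as $R\to\infty$.

\begin{theorem}\label{th:growth}
Fix $g$ and $N$.

(a) For sufficiently small $\delta=1-K_N/\alpha>0$, and with constants independent of $\delta$,
\[
c\,\delta^2\le|e_N|\le C\delta^2,\qquad c\,\delta\le X_\infty\le C\delta .
\]

(b) As $\alpha\to\infty$, both $\ln|e_N|$ and $\ln X_\infty$ equal $[1+o(1)]\,\alpha/(2K_N)$.
\end{theorem}

\begin{proof}
(a) Choosing $\lambda^2$ as a small multiple of $\delta$ in (\ref{eq:trial}) gives $e_N\le-c\delta^2$. Theorem~\ref{th:main}(c) then gives $X_\infty\ge c\delta$. Conversely, if $\delta\le c_0$ and $\cP\le0$, then (\ref{eq:I3}) forces $Y\le bN\delta/c_0$, and hence $\cP\ge-bN\delta^2/(2c_0)$. In view of (\ref{eq:minseq}), this proves both upper bounds.

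(b) The upper bounds follow from (\ref{eq:I2}) and (\ref{eq:LT}). For the lower bounds fix $\eta\in(0,1)$ and put $A=(1-\eta)\Lambda$. Take the orbitals $\Phi_\lambda$ with $t=b\rho_\lambda/(2A)$ and $v=\sqrt{1+t}-1$.

Choose $\lambda$ so that $1+\sup t=e^{A-1/2}$, which makes $\ln\lambda^2=A+O(\ln\alpha)$. Taylor's formula gives $w(1+t)\le t^2[\frac12+\ln(1+t)]\le At^2$. Also $\int|\nabla v|^2\le\int|\nabla\sqrt t|^2\le bT/(2A)$. Using $T=K_NX$, we find
\[
e_N\le\lambda^2\,T[\Phi^*]\Big[\frac b{2A}-\frac{g\,\eta}{2(1-\eta)}\Big].
\]
Since $b/A\to0$ and $\eta$ is arbitrary, this gives the lower bound on $\ln|e_N|$. Theorem~\ref{th:main}(c) transfers it to $X_\infty$.
\end{proof}

The transition is thus continuous, and the localization length $X_\infty^{-1/2}$ diverges as $(\alpha-K_N)^{-1/2}$. Part (b) concerns the functional beyond its weak-coupling range of physical validity. It shows that the logarithm prevents collapse at every coupling, but that the localization never saturates.

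\subsection{Binding by the mediated attraction}

A decreasing distance between the fermions does not show that they are bound. Binding means that every way of splitting the cluster inside the liquid costs energy.

\begin{theorem}\label{th:bind}
Suppose that $e_1<-g/4$. Then for every $N\ge1$ the infimum $e_N$ is attained, and
\begin{equation}\label{eq:strict}
e_N<e_k+e_{N-k},\qquad0<k<N .
\end{equation}
Moreover, for each $\eta>0$ there is $r<\infty$ such that, in every ground state with $R$ large enough, some disc of radius $r$ carries fermion weight at least $N-\eta$. The hypothesis holds whenever
\begin{equation}\label{eq:suff}
\sqrt\alpha>\frac94+\frac{9\pi}{16}+\frac{\pi\sqrt g}{12}.
\end{equation}
\end{theorem}

For $g_{BB}=0.3112$, condition (\ref{eq:suff}) holds for $|g_{BF}|\ge1.17$. The value $g/4$ has a simple meaning. A deformation decays as $e^{-\sqrt2|x|}$, which sets the range of the attraction. An orbital bound by $g\kappa^2/2$ decays as $e^{-\kappa|x|}$, and the Pauli cost is quadratic in the overlaps. Attraction therefore wins at large distance when $2\kappa>\sqrt2$.

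We first need a concentration-compactness statement~\cite{Lions}, similar to those known for multipolarons~\cite{Lewin}.

\begin{lemma}\label{lem:cc}
Suppose that $e_N<0$ and that (\ref{eq:strict}) holds. Then, after translations, every minimizing sequence $(v_n,\Phi_n)$ for $e_N$ has a subsequence converging weakly in $H^1$ to a minimizer, and the orbitals converge in $L^2$.
\end{lemma}

\begin{proof}
The sequence is bounded in $H^1$, and $\int t_n\rho_n\ge c$ because $e_N<0$. Hence $v_n$ cannot tend to zero in both $L^3$ and $L^4$. By Lions' lemma we may translate and pass to a subsequence so that $v_n\rightharpoonup v\ne0$ and $\Phi_n\rightharpoonup\Phi$. After a fixed unitary mixing of the orbitals, the limits $\phi_j$ are orthogonal, with $p_j=\|\phi_j\|_2^2\in[0,1]$.

Choose $r_n\to\infty$ so slowly that the differences from the limits tend to zero in $L^2\cap L^6$ on $|x|<2r_n$. Let $\zeta_n$ rise smoothly from $0$ at $|x|=r_n$ to $1$ at $|x|=2r_n$. On this annulus all terms without derivatives vanish in the limit. Lower semicontinuity gives
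\[
e_N\ge\cP[v,\Phi]+\liminf\cP[\zeta_nv_n,\zeta_n\Phi_n],
\]
and the Gram matrix of $\zeta_n\Phi_n$ tends to $\mathrm{diag}(1-p_j)$.

Let $S\subset\{1,\dots,N\}$ be a random set that contains each $j$ independently with probability $p_j$. Let $\Phi^S$ consist of the normalized $\phi_j$ with $j\in S$. Since $\cP$ is affine in the weight of each orbital, $\cP[v,\Phi]=\mathbb E\,\cP[v,\Phi^S]$.

The same reasoning bounds the outer term below by $\mathbb E\,e_{N-|S|}$. Indeed, outer orbitals with $p_j=1$ have vanishing coupling energy and can be dropped, while the others can be orthogonalized at a cost $o(1)$. Thus
\[
e_N\ge\mathbb E\big(\cP[v,\Phi^S]+e_{N-|S|}\big).
\]
The bracket is never below $e_N$. It exceeds $e_N$ for empty $S$ because $v\ne0$, and for $0<|S|<N$ by (\ref{eq:strict}). Hence all $p_j=1$, and $(v,\Phi)$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bind}]
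We use induction on $N$. For $N=1$, existence follows from Lemma~\ref{lem:cc}. Assume that $e_k$ has a minimizer $(v,\Phi)$ for each $k<N$.

\emph{Tail of the deformation.} Replacing $1+v$ by $\max(|1+v|,1)$ never raises $\cP$. The constraint $v\ge0$ can therefore be dropped, and
\[
-\Delta v+(1+v)\,w'\big((1+v)^2\big)=b(1+v)\rho\ge0 .
\]
By Sobolev embedding $\Delta v\in L^2$, so $v$ is continuous and vanishes at infinity. The left side has the form $-\Delta v+a(x)v$, where $a\ge0$ is bounded and tends to $2$ at infinity. Since $v\ne0$, the strong maximum principle gives $v>0$. For any $\nu>\sqrt2$, the function $e^{-\nu|x|}$ is a subsolution outside a large disc. Hence
\begin{equation}\label{eq:tail}
v(x)\ge c\,e^{-\nu|x|}.
\end{equation}

\emph{Tail of the orbitals.} After a unitary mixing, the orbitals are eigenfunctions of $H_v=-\frac g2\Delta-bt$, with eigenvalues $\lambda_j$. Removing $\phi_j$ at fixed $v$ gives $e_{k-1}\le e_k-\lambda_j$. By (\ref{eq:sub}), $\lambda_j\le e_1<-g/4$. Fix $\kappa$ with $1/2<\kappa^2<2|e_1|/g$. Since $t$ vanishes at infinity, Agmon's estimate~\cite{Agmon} gives $e^{\kappa|x|}\phi_j\in H^1$. Now choose $\nu$ with $\sqrt2<\nu<2\kappa$.

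\emph{Two clusters.} Place minimizers for $e_k$ and $e_{N-k}$ at a large distance $d$. Call their deformations $v_1,v_2$, and take $v=\max(v_1,v_2)$. The bosonic part of $\cP$ is $B[1+v]$, and
\[
B[1+v]=B[1+v_1]+B[1+v_2]-B[1+\min(v_1,v_2)] .
\]
We have $w((1+v)^2)\ge2v^2$. Applying (\ref{eq:tail}) in a unit disc around the midpoint shows that the subtracted term is at least $ce^{-\nu d}$.

The $N$ orbitals have Gram matrix $1+O$, where $O$ only connects different clusters. Split the matrix of $H_v$ in these orbitals into a block-diagonal part $H'$ and an off-diagonal part $H''$. The weighted bounds give $O,H''=O(e^{-\kappa d})$. After orthonormalization the fermion energy is
\[
\Tr\big[(1+O)^{-1}(H'+H'')\big]=\Tr H'+O(e^{-2\kappa d}),
\]
because $\Tr H''=\Tr(OH')=0$. Since $H_v\le H_{v_1}$ and $H_v\le H_{v_2}$, the trace $\Tr H'$ is at most the sum of the two original fermion energies. Altogether
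\[
e_N\le e_k+e_{N-k}-ce^{-\nu d}+Ce^{-2\kappa d}.
\]
For large $d$ this proves (\ref{eq:strict}), and Lemma~\ref{lem:cc} completes the induction. By (\ref{eq:minseq}), the ground states of finite droplets yield a minimizing sequence. The same lemma therefore gives the statement about the disc of radius $r$.

\emph{The explicit condition.} Take $\rho=e^{-|x|^2}/\pi$, for which $T=1$, and $t=Ae^{-|x|^2/2}$. Using $|\nabla v|^2\le|\nabla t|^2/4$ and $w(1+t)\le t^2/2+t^3/3$, we find
\[
e_1\le\frac g2+\frac{3\pi}4A^2+\frac{2\pi}9A^3-\frac23bA .
\]
For $A=\sqrt g/2$ the right side equals $g\big[\frac12+\frac{3\pi}{16}+\frac{\pi\sqrt g}{36}-\frac{\sqrt\alpha}3\big]$. This is below $-g/4$ under (\ref{eq:suff}).
\end{proof}

\subsection{Loss of rotational symmetry}

A uniform Fermi sea has $T=2\pi X$. By (\ref{eq:I1}) it can lower the energy only for $\alpha>2\pi$, the planar version of the usual instability of a Bose-Fermi mixture~\cite{Viverit}. Since $K_1<2\pi$, pinning sets in earlier. In between, closed shells eventually lose to states without rotational symmetry.

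\begin{theorem}\label{th:ring}
If $\alpha<2\pi$, there is $C_*$, independent of $N$, such that $\cP[v,\Phi]\ge-C_*$ for every radial $v$ and every $\Phi$. Consequently, if $K_1<\alpha<2\pi$ and $N>C_*/|e_1|$, the ground state deformation of a sufficiently large droplet is not rotationally symmetric about any point.
\end{theorem}

\begin{proof}
The second claim follows from the first, from (\ref{eq:minseq}) and from $e_N\le Ne_1$. For the first, put $V=2bt/g$, so that
\[
\cP\ge\int w(1+t)-\frac g2\Tr(-\Delta-V)_- .
\]
We localize into shells and sum over angular momenta, in the spirit of dimensional lifting~\cite{LW}.

Fix a small $\eta>0$. Take a smooth quadratic partition of unity in $\ln|x|$, of period $\eta$, in which neighbouring members overlap on intervals of length $\eta^2$. By averaging over its shifts, we may assume that the overlaps carry at most a fraction $\eta$ of $\int V^2$. Merge the innermost members into one supported in $|x|<2$. The others are supported in shells $r_k<|x|<r_k'$, with $r_k\ge1$ and $r_k'/r_k=1+O(\eta)$.

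By the IMS localization formula, it suffices to bound the Dirichlet problems on these regions. We absorb the localization error, and the term $1/(4r^2)$ of the radial Laplacian, into $\tilde V=V+C_\eta/(1+r^2)$. By the Lieb-Thirring inequality, the central disc contributes at most $C\int_{|x|<2}\tilde V^2$.

In a shell, bound $m^2/r^2$ below by $m^2/r_k'^2$. Let $-\epsilon_j$ be the negative Dirichlet eigenvalues of $-d^2/dr^2-\tilde V$ there. The shell contributes at most
\[
\sum_j\sum_{m\in\mathbb Z}\Big(\epsilon_j-\frac{m^2}{r_k'^2}\Big)_+\le\sum_j\Big(\epsilon_j+\frac43r_k'\epsilon_j^{3/2}\Big)\le C\int_{r_k}^{r_k'}\tilde V^{3/2}dr+\frac{r_k'}4\int_{r_k}^{r_k'}\tilde V^2dr .
\]
Here we used the one-dimensional inequalities $\sum\epsilon_j\le C\int\tilde V^{3/2}$ and $\sum\epsilon_j^{3/2}\le\frac3{16}\int\tilde V^2$~\cite{LT}. Since $\tilde V^{3/2}\le\eta r\tilde V^2+C_\eta r^{-3}$, all shells together contribute at most $[1+O(\eta)](8\pi)^{-1}\int V^2+C_\eta$. Hence
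\[
\cP\ge\int\Big[w(1+t)-[1+O(\eta)]\frac\alpha{4\pi}t^2\Big]-C\int_{|x|<2}t^2-C_\eta ,
\]
with constants independent of $N$. Choose $\eta$ so that the coefficient of $t^2$ in the first integral is at most $1/2$. Then that integrand is nonnegative. On $|x|<2$, the function $w(1+t)-(\frac12+C)t^2$ is bounded below, which completes the proof.
\end{proof}

For $g_{BB}=0.3112$ this window contains $0.675\le|g_{BF}|\le0.699$. The rings reported in Ref.~\cite{Pelayo} for small closed shells thus cannot persist there as ground states for large $N$.

\section{Confinement after a quench}\label{sec:quench}

Lemma~\ref{lem:split} holds for all states, so it also constrains the dynamics. Consider any solution of the time-dependent equations that conserves $E$ and $N_B$ and keeps the orbitals orthonormal. Its excess energy $\Delta_E=E/n_0+M-F$ is constant. By (\ref{eq:split}), (\ref{eq:I1}) and (\ref{eq:LT}), at all times
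\begin{equation}\label{eq:dyn}
\frac g2(K_N-\alpha)X+\frac b2N_{\rm out}\le\Delta_E ,
\end{equation}
where $N_{\rm out}$ is the mean number of fermions in the region $n_B\le n_0/2$. If $\alpha>K_N$ and $\Delta_E<0$, then $X$ stays bounded away from zero, so the pinning is permanent.

Now start from a ground state at coupling $b_i$, with order parameter $X_i$, and quench to $b_f<b_i$ with $\alpha_f\le K_N$. The quench raises $\cE$ by $(b_i-b_f)\int u^2\rho$. By (\ref{eq:FE0}) it raises $F$ by $(b_i-b_f)N+o(1)$.

In the initial state, $\cP_s\le o(1)$ and (\ref{eq:I1}) give $\|t\|_2\le2b_i\sqrt{X_i}+o(1)$. Hence $\int u^2\rho\le N+2b_iX_i+o(1)$. Since $E_N-F\le o(1)$ before the quench, Eq.~(\ref{eq:dyn}) yields
\begin{equation}
N_{\rm out}\le4b_i\Big(\frac{b_i}{b_f}-1\Big)X_i+o(1)\qquad(R\to\infty),
\end{equation}
uniformly in time. By Theorem~\ref{th:growth}, the right side is $O(\alpha_i-K_N)$ for initial states just inside the pinned phase. Almost all fermions then remain in the droplet forever. The bound is not designed for quenches as deep as the one simulated in Ref.~\cite{Pelayo}.

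\section{Conclusions and outlook}\label{sec:out}

We have shown that the localization of fermions in a large planar droplet is a sharp and continuous transition. For every $N$ it occurs at $4g_{BF}^2/g_{BB}=K_N$, and the critical attraction varies by less than $4\%$ over all $N$. The delocalized phase is governed by a cubic functional on a disc, which accounts for both the back-action and the shell patterns. At stronger attraction the droplet binds any number of fermions into one cluster, under a criterion that involves only a single impurity.

These results concern the eGPE model, and they hold in the limit of large droplets. They do not include boson-fermion correlations beyond mean field, and we have not computed the finite-size shift of the threshold.

Two further questions remain open. First, by Theorem~\ref{th:main} the threshold is independent of $N$ exactly when $K_N=K_1$ for all $N$. This is the Lieb-Thirring conjecture for the sum of eigenvalues in two dimensions, which to our knowledge is unresolved. Second, condition (\ref{eq:suff}) is only sufficient, and it exceeds the coupling $g_{BF}=-0.9$ highlighted in Ref.~\cite{Pelayo}. Finding the true binding threshold would decide whether a phase of pinned but mutually unbound fermions exists just above $K_1$.

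\begin{thebibliography}{99}
\bibitem{Petrov15} D. S. Petrov, Phys. Rev. Lett. \textbf{115}, 155302 (2015).
\bibitem{Cabrera} C. R. Cabrera \emph{et al.}, Science \textbf{359}, 301 (2018).
\bibitem{Semeghini} G. Semeghini \emph{et al.}, Phys. Rev. Lett. \textbf{120}, 235301 (2018).
\bibitem{Petrov16} D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. \textbf{117}, 100401 (2016).
\bibitem{Cucchietti} F. M. Cucchietti and E. Timmermans, Phys. Rev. Lett. \textbf{96}, 210401 (2006).
\bibitem{Kalas} R. M. Kalas and D. Blume, Phys. Rev. A \textbf{73}, 043608 (2006).
\bibitem{Bruderer} M. Bruderer, W. Bao, and D. Jaksch, EPL \textbf{82}, 30004 (2008).
\bibitem{Townes} B. Bakkali-Hassani \emph{et al.}, Phys. Rev. Lett. \textbf{127}, 023603 (2021).
\bibitem{Crossover} B. Bakkali-Hassani \emph{et al.}, \emph{The cross-over from Townes solitons to droplets in a 2D Bose mixture}, arXiv:2207.06939.
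\bibitem{Santamore} D. H. Santamore and E. Timmermans, \emph{Multi-impurity polarons in a dilute Bose-Einstein condensate}, arXiv:1111.1002.
\bibitem{Casteels} W. Casteels, J. Tempere, and J. T. Devreese, \emph{Bipolarons and multi-polarons consisting of impurity atoms in a Bose-Einstein condensate}, arXiv:1403.6588.
\bibitem{Wenzel} M. Wenzel, T. Pfau, and I. Ferrier-Barbut, Phys. Scr. \textbf{93}, 104004 (2018).
\bibitem{Bighin} G. Bighin, A. Burchianti, F. Minardi, and T. Macr\`i, Phys. Rev. A \textbf{106}, 023301 (2022).
\bibitem{Diplaris} D. Diplaris, I. A. Englezos, F. Theel, P. Schmelcher, and S. I. Mistakidis, arXiv:2604.26528.
\bibitem{Keller} T. Keller, T. Fogarty, and T. Busch, Phys. Rev. Lett. \textbf{128}, 053401 (2022).
\bibitem{Pelayo} J. C. Pelayo, T. Fogarty, T. Busch, and S. I. Mistakidis, \emph{Phases and dynamics of few fermionic impurities immersed in two-dimensional boson droplets}, arXiv:2405.12466.
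\bibitem{FGL} R. L. Frank, D. Gontier, and M. Lewin, Commun. Math. Phys. \textbf{384}, 1783 (2021), arXiv:2002.04964.
\bibitem{CGZ} B. Chen, Y. Guo, and S. Zhang, arXiv:2312.06916.
\bibitem{GuoLi} Y. Guo and Y. Li, arXiv:2403.17591.
\bibitem{GLN} D. Gontier, M. Lewin, and F. Q. Nazar, Arch. Ration. Mech. Anal. \textbf{240}, 1203 (2021).
\bibitem{Weinstein} M. I. Weinstein, Commun. Math. Phys. \textbf{87}, 567 (1983).
\bibitem{RS} L. Read and M. R. Schulz, \emph{The sharp one-dimensional Lieb-Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478, Theorem 2.
\bibitem{Modica} L. Modica, Arch. Ration. Mech. Anal. \textbf{98}, 123 (1987).
\bibitem{FMP} N. Fusco, F. Maggi, and A. Pratelli, Ann. Math. \textbf{168}, 941 (2008).
\bibitem{BGK} H. Berestycki, T. Gallou\"et, and O. Kavian, C. R. Acad. Sci. Paris S\'er. I \textbf{297}, 307 (1983).
\bibitem{CS} R. Carles and C. Sparber, arXiv:2006.13523.
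\bibitem{Lions} P.-L. Lions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1}, 109 and 223 (1984).
\bibitem{Lewin} M. Lewin, J. Funct. Anal. \textbf{260}, 3535 (2011).
\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{Viverit} L. Viverit, C. J. Pethick, and H. Smith, Phys. Rev. A \textbf{61}, 053605 (2000).
\bibitem{LW} A. Laptev and T. Weidl, Acta Math. \textbf{184}, 87 (2000).
\bibitem{LT} E. H. Lieb and W. E. Thirring, in \emph{Studies in Mathematical Physics} (Princeton University Press, 1976), p. 269.
\end{thebibliography}

\end{document}
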